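\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hF}{\hat{\mathbb{F}}}
\newcommand{\G}{\mathbb{G}_n}
\newcommand{\hr}{\hat r}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\supt}{\sup_{t\in\R}}
\newcommand{\avi}{\frac1n\sum_{i=1}^n}
\newcommand{\im}{\mathrm{i}}

\title{The smoothness needed to estimate the error distribution function
in nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

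\noindent{\small\textbf{Summary:}
We determine how smooth the regression function in the model $Y=r(Z)+\e$
must be for efficient estimation of the error distribution function.
If $Z$ has dimension $d$ and the error density is H\"older of order $\alpha$,
the critical H\"older order of $r$ is $d$ for $\alpha\le 1/2$,
$d/(2\alpha)$ for $1/2\le\alpha\le2$, and $d/4$ for $\alpha\ge2$.
Above this order we construct estimators with the efficient influence function,
using only two moments of the errors. Below it no estimator is
root-$n$ consistent.}

\section{Introduction}

Let $(Y_1,Z_1),\dots,(Y_n,Z_n)$ be a random sample from the model
$Y=r(Z)+\e$ with unknown $r$. The covariate $Z$ takes values in $[0,1]^d$,
where its density $g$ is bounded and bounded away from zero.
The error $\e$ is independent of $Z$, centered and square-integrable,
with distribution function $F$ and density $f$.
Write $\F$ for the empirical distribution function of the unobserved errors
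and $\bar\e$ for their average. We ask when there is an estimator $\hF$ with
\begin{equation}\label{A}
\supt n^{1/2}\big|\hF(t)-\F(t)-f(t)\bar\e\big|=o_p(1).
\end{equation}
Such an estimator obeys a functional central limit theorem. Its influence
function $\ind{\e\le t}-F(t)+f(t)\e$ is the efficient one if $f$ has finite
Fisher information for location; see M\"uller, Schick and Wefelmeyer (2004a).

M\"uller, Schick and Wefelmeyer (2004b) obtain \eqref{A} for $d=1$.
They require $g$ to be continuous, $r$ to be twice continuously
differentiable, and $f$ to be Lipschitz with a moment of order greater than four.
The same authors relaxed these conditions in 2007 and 2009.
The strongest result known to us is Theorem~1 of their 2009 paper,
which is also the basis of Chown and M\"uller (2013).
It gives \eqref{A} if $r$ and $f$ are H\"older of orders $s$ and $\alpha$, where
\[
s>3d/2,\qquad \alpha>d/(2s-d),
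\]
and the errors have a moment of order greater than $4s/(2s-d)$.
Heteroscedastic models are treated by Akritas and Van Keilegom (2001) and
Neumeyer and Van Keilegom (2010), and the error density by Efromovich (2005).

We show that the dividing line is
\begin{equation}\label{crit}
s_*(\alpha)=
\begin{cases}
d, & 0<\alpha\le 1/2,\\
d/(2\alpha), & 1/2\le\alpha\le 2,\\
d/4, & \alpha\ge2.
\end{cases}
\end{equation}
For $s>s_*(\alpha)$ the expansion \eqref{A} can be attained with no moments
beyond the second. For $s>d$ it is even enough that $f$ is uniformly continuous.
For $s<s_*(\alpha)$ every estimator misses the rate $n^{-1/2}$ by a power of $n$
at some fixed pair $(r,f)$. On the line itself, \eqref{A} can be attained
uniformly over H\"older balls if $1/2\le\alpha<2$, but not if $\alpha\ge2$.
The one case we leave undecided is $s=d$ with $\alpha<1/2$.
In particular, for a scalar covariate and Lipschitz error densities,
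\eqref{A} can be attained if and only if $s\ge1/2$.

We use two estimators, neither of them designed for ease of computation.
For $s>d$ we take the empirical distribution function of residuals.
A rough error density makes this statistic more sensitive to errors in the
estimator of $r$, but it also carries more information about $r$.
We choose an estimator of $r$ for which these two effects offset each other.
Part of its criterion is a distance from independence, in the spirit of
Manski (1983). The entropy argument for the residuals goes back to
Akritas and Van Keilegom (2001).

For $s\le d$ we correct the bias of a smoothed empirical distribution function
by a Taylor series whose terms are estimated from separate subsamples.
This device is known for other functionals; see Robins, Li, Tchetgen and
van der Vaart (2008), Jiao and Han (2020), Zhou, Li and Zhang (2021) and,
for series of logarithmic length, Chang and Kuchibhotla (2026).
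We combine it with the sample splitting of Schick (1986), the double
cross-fitting of Newey and Robins (2018), and the median trick of
Nemirovsky and Yudin (1983).

The value $d/4$ is familiar from estimating the error variance; see
Wang, Brown, Cai and Levine (2008), Cai, Levine and Wang (2009),
Shen, Gao, Witten and Han (2020) and Aronow and Lopatto (2026).
Our lower bound for $s\le d/4$ adapts their constructions.
The other two pieces of \eqref{crit} have a different cause:
a random regression function can hide the sign of a small oscillation in $f$.
To prove this we match moments, as in Lepski, Nemirovski and Spokoiny (1999).
The resulting mixtures are not product measures, and we compare them by the
zero-free polynomial method of Barvinok (2016).

Section~2 defines the estimators and reduces Theorem~\ref{main} to three
propositions. Section~3 collects analytic and probabilistic tools, and
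Section~4 treats the local averages and fits from which the estimators are built.
The propositions are proved in Sections~5 to~7.

\section{The estimators and the main result}

We write $\|v\|=\|v\|_0$ for the supremum norm. For $s>0$ let $\underline s$ be the
largest integer less than $s$. The H\"older norm $\|v\|_s$ is the maximum of
the supremum norms of the partial derivatives of orders $0,\dots,\underline s$
and of the H\"older constants, for the exponent $s-\underline s$,
of those of order $\underline s$.
If $1/h$ is an integer, $\cB(h)$ is the partition of $[0,1]^d$ into cubes
of side $h$. Fix an even real Schwartz function $k$ whose Fourier transform
equals one on $[-1,1]$ and vanishes outside $[-2,2]$, and put
\[
K(x)=\int_{-\infty}^x k(u)\,du,\qquad \psi(x)=K(x)-K(x/2).
\]

\paragraph{The estimator for $s>d$.}
Let $R=\log n$, $\kappa=(1-d/s)/2$ and $\cH=\{\rho:\|\rho\|_s\le R\}$.
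Let $\Lambda$ be the set of integer powers of $2$ in $[n^{-1/2}/R,\,R]$,
and put $h_\ell=1/\lceil(R^2/\ell)^{1/s}\rceil$.
For $\ell\in\Lambda$, $B\in\cB(h_\ell)$ and $\chi\in\{k,\psi\}$ define,
with $0/0=0$,
\[
A^\chi_{\ell B}(\rho,t)=\sum_{i=1}^n\ind{Z_i\in B}\,
\chi\Big(\frac{t-Y_i+\rho(Z_i)}{\ell}\Big)\Big/\sum_{i=1}^n\ind{Z_i\in B}.
\]
Let $D(\rho)$ be the larger of
\begin{align*}
D_1(\rho)&=\max_{\ell,\chi,B,B'}\ell^{-\kappa}
\supt\big|A^\chi_{\ell B}(\rho,t)-A^\chi_{\ell B'}(\rho,t)\big|,\\
D_2(\rho)&=\max_{\ell,B}\ell^{-\kappa}\Big(
\sup_{\rho'\in\cH}\supt|A^\psi_{\ell B}(\rho',t)|-\supt|A^\psi_{\ell B}(\rho,t)|\Big).
\end{align*}
The first quantity is small if the residuals look alike in all cubes.
The second is small if no other member of $\cH$ brings out the fine structure
of the error distribution more sharply.
Since $D$ is continuous for the supremum norm, we may let $\hat\rho$ be the first
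member of a fixed dense sequence in $\cH$ with $D(\hat\rho)\le\inf_{\cH}D+1/n$.
Set
\[
\hr=\hat\rho+\avi\big(Y_i-\hat\rho(Z_i)\big),\qquad
\hF(t)=\avi\ind{Y_i-\hr(Z_i)\le t}.
\]

\paragraph{The estimator for $d/4<s\le d$.}
By a \emph{fit} from $\nu$ observations with covariates in a cube
$z_B+[0,h]^d$ we mean the least squares polynomial of degree $\underline s$
on this cube. We replace it by zero if the matrix
$\nu^{-1}\sum x(Z_i)x(Z_i)^\top$ has an eigenvalue below $1/\nu$. Here $x(z)$
is the vector of monomials of degree at most $\underline s$ in $(z-z_B)/h$.
Put $\beta=1+d/(2s)\in[3/2,3)$, $J=\lceil\log n\rceil$ and
\[
a=(n^{-1/2}J^{-1/4})^{1/\beta},\qquad h=1/\lceil a^{-1/s}\rceil,\qquad
\nu=\lceil a^{-2}J^{-7/4}\rceil,\qquad h_*=1/\lceil(n/J^3)^{1/d}\rceil .
\]
Split the sample into halves $I$ and $I'$, and write $P_I$ for the average over $I$.
In each cube of $\cB(h)$ divide the first $(3J+3)\nu$ observations from $I'$
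into consecutive groups of size $\nu$, and compute a fit from each group.
This gives piecewise polynomials $\hr_1,\dots,\hr_{3J+3}$.
Let $\hr_0$ be the pointwise median of the last $2J+3$ of them.
In the same way, two groups of size $J^2$ from $I'$ in each cube of $\cB(h_*)$
give $\hr_1^*$ and $\hr_2^*$. If some cube has too few observations,
all these functions are set to zero.
With $\Pi_0=1$ and $\Pi_m=\prod_{j=1}^m(\hr_j-\hr_0)$ define
\[
\tilde F(t)=\sum_{m=0}^J\frac1{m!\,a^m}
P_I\Big[K^{(m)}\Big(\frac{t-Y+\hr_0(Z)}a\Big)\Pi_m(Z)\Big].
\]
This imitates the Taylor series of $K((t-Y+r(Z))/a)$ about $\hr_0(Z)$.
We still have to correct the mean and, if $\beta>2$, the variance.
Put $\hat\mu=P_I[Y-\hr_1(Z)]$ and $\check F(t)=\tilde F(t+\hat\mu)$.
Let $\hat V=0$ if $\beta\le2$, and otherwise
\[
2\hat V=P_I\big[(Y-\hr_1(Z))(Y-\hr_2(Z))-(Y-\hr^*_1(Z))(Y-\hr^*_2(Z))\big]-\hat\mu^2 .
\]
Write $\nabla G(t)=a^{-2}(G(t+a)-2G(t)+G(t-a))$ and
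$\hF_I=\check F-\hat V\,\nabla\check F$. Interchanging the halves gives $\hF_{I'}$.
The estimator is $\hF=(|I|\,\hF_I+|I'|\,\hF_{I'})/n$.

\medskip
Apart from the kernel, both constructions depend on $s$ and $d$ only.
For $s>0$, $\alpha\ge0$ and $M\ge1$, let $\cP(s,\alpha,M)$ consist of the triples
$(g,r,f)$ that meet the next three conditions.

\begin{assumption}
The covariate density satisfies $1/M\le g\le M$ on $[0,1]^d$.
\end{assumption}
\begin{assumption}
The regression function satisfies $\|r\|_s\le M$.
\end{assumption}
\begin{assumption}
The error density has mean zero, variance at most $M$, and $\|f\|_\alpha\le M$.
\end{assumption}

A statement holds \emph{uniformly} on a class if it holds along every sequence of
triples from the class.

\begin{theorem}\label{main}
Let $s>0$ and $\alpha>0$. There is a constant $M_0$, depending only on $\alpha$,
such that the following is true.
\begin{enumerate}
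\item[(a)] Let $s>s_*(\alpha)$, or let $s=s_*(\alpha)$ and $1/2\le\alpha<2$.
Then $\hF$ satisfies \eqref{A} uniformly on $\cP(s,\alpha,M)$ for every $M$.
If $s>d$, it also satisfies \eqref{A} at each triple in $\cP(s,0,M)$
with uniformly continuous $f$.
\item[(b)] Let $s<s_*(\alpha)$. There is an $\eta>0$ such that for every sequence
of estimators $T_n$ some triple in $\cP(s,\alpha,M_0)$ with $g=1$ gives
\[
\limsup_{n\to\infty}P\big(\|T_n-F\|>n^{-1/2+\eta}\big)\ge1/6 .
\]
\item[(c)] If $s=d/4$, no estimator satisfies \eqref{A} uniformly on
$\cP(s,\alpha,M_0)$.
\end{enumerate}
\end{theorem}

The positive part rests on two propositions.

\begin{proposition}\label{pA}
If $s>d$, then uniformly on $\cP(s,0,M)$,
\[
\supt n^{1/2}\big|\hF(t)-\F(t)-F(t+\bar\e)+F(t)\big|=o_p(1).
\]
\end{proposition}

\begin{proposition}\label{pB}
If $d/4<s\le d$, then \eqref{A} holds uniformly on $\cP(s,d/(2s),M)$.
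\end{proposition}

For the negative part let $p$ be the standard logistic density, and set
\[
\Theta=\Big\{(r,\varphi):\ \|r\|_s\le1,\ \|\varphi\|_\alpha\le\tfrac12,\
\int\varphi(x)p(x)\,dx=\int x\varphi(x)p(x)\,dx=0\Big\}.
\]
We identify $(r,\varphi)$ with the triple $(1,r,(1+\varphi)p)$.
Then $\Theta\subset\cP(s,\alpha,M_0)$ for a suitable $M_0$, and $\Theta$ is complete for
the metric $\|r-r'\|+\|\varphi-\varphi'\|$.
Call $(r,\varphi)\in\Theta$ \emph{regular} if both norm inequalities are strict and
$\varphi$ has bounded derivatives of all orders. The regular points are dense.
Indeed, we can multiply a given point by a factor slightly below one, mollify $\varphi$,
and restore the two constraints by subtracting small multiples of $1$ and $\tanh$.

\begin{proposition}\label{pC}
Let $\alpha\ge1/2$.
\begin{enumerate}
\item[(i)] If $s<s_*(\alpha)$, there is an $\eta>0$ with the following property.
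For each regular $\theta_0$ and all large $n$ there are priors $\pi_n^+$ and $\pi_n^-$
on $\Theta$ whose supports shrink to $\theta_0$. Under $\pi_n^\pm$ the error
distribution function equals a nonrandom $F_n^\pm$, with
$\|F_n^+-F_n^-\|\ge n^{-1/2+\eta}$. The total variation distance between the
two mixture distributions of the sample tends to zero.
\item[(ii)] If $s=d/4$, no estimator satisfies \eqref{A} uniformly on $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $s>d$, part (a) follows from Proposition \ref{pA}, since $\bar\e=O_p(n^{-1/2})$ and
\[
\supt|F(t+\bar\e)-F(t)-f(t)\bar\e|\le|\bar\e|\sup_{|x-y|\le|\bar\e|}|f(x)-f(y)|.
\]
In the remaining cases of (a) we have $d/4<s\le d$ and $\alpha\ge d/(2s)$,
so Proposition \ref{pB} applies.

In (b) and (c) we may replace $\alpha$ by $\max(\alpha,1/2)$, which does not
change $s_*(\alpha)$. Then (c) follows from Proposition \ref{pC}(ii). For (b) put
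\[
e_n(\theta)=E_\theta\min\big(1,n^{1/2-\eta}\|T_n-F_\theta\|\big).
\]
This function is continuous on $\Theta$, because $F_\theta$ is continuous in the supremum
norm and the law of the sample is continuous in total variation.
The truncated losses at $F_n^+$ and $F_n^-$ add up to at least one. Hence
Proposition \ref{pC}(i) gives $\int e_n\,d\pi_n^++\int e_n\,d\pi_n^-\ge1-o(1)$.
It follows that the open set $\bigcup_{n\ge n_0}\{e_n>1/3\}$ is dense for each $n_0$.
By Baire's theorem some $\theta$ has $e_n(\theta)>1/3$ for infinitely many $n$.
For these $n$ the truncated loss exceeds $1/6$ with probability at least $1/6$.
This is (b), with $\eta/2$ in place of $\eta$.
\end{proof}

From now on $n$ is large. In Sections 3 to 6 the triple $(g,r,f)$ may vary with $n$
within the class in question, and $c$ and $C$ are positive constants
that depend only on the class and on $k$.

\section{Auxiliary results}

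We use four standard facts. The first is the interpolation inequality on $[0,1]^d$,
\begin{equation}\label{interp}
\|v\|_{s'}\le C\|v\|^{1-s'/s}\|v\|_s^{s'/s},\qquad 0<s'<s .
\end{equation}
The second is Bernstein's bound $\|U'\|\le\omega\|U\|$ for a bounded function $U$
whose Fourier transform is supported in $[-\omega,\omega]$.
The other two are Theorem 2.7.1 and Lemma 3.4.2 of van der Vaart and Wellner (1996).
The set $\{v:\|v\|_s\le1\}$ can be covered by $\exp(Cx^{-d/s})$ balls of radius $x$
in the supremum norm. Finally, let $P_n$ be the empirical measure and
$\G=n^{1/2}(P_n-P)$. If a class of functions $\gamma$ satisfies $P\gamma^2<\delta^2$
and $\|\gamma\|\le b$ and has $L_2(P)$ bracketing numbers $N(x)$, then
\begin{equation}\label{maxi}
E\sup_\gamma|\G\gamma|\le C\Big(\mathcal J+\frac{b\,\mathcal J^2}{\delta^2n^{1/2}}\Big),
\qquad \mathcal J=\int_0^\delta(1+\log N(x))^{1/2}\,dx .
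\end{equation}

For $\ell>0$ put
\[
F_\ell(t)=EK\Big(\frac{t-\e}\ell\Big)=\int F(t-\ell u)k(u)\,du,\qquad
W_\ell(t)=E\psi\Big(\frac{t-\e}\ell\Big)=F_\ell(t)-F_{2\ell}(t).
\]

\begin{lemma}\label{kern}
Let $f$ satisfy Assumption 2.3, and put $\beta=1+\alpha$.
\begin{enumerate}
\item[(i)] We have $\|F_\ell-F\|\le C\ell^\beta$, and
$\|F_\ell^{(q)}\|\le C2^q\ell^{\beta-q}$ for all integers $q\ge\beta$.
\item[(ii)] We have $\|F_\ell''\|\ge c(1+\ell)^{-2}$.
\item[(iii)] There is a constant $C_1\ge2$ such that
$|\int_x^yW_\ell(t)\,dt|\le C_1\ell\|W_\ell\|$ for all $x$ and $y$.
\item[(iv)] For all $m\ge0$ we have $|k^{(m)}(u)|\le C3^m/(1+u^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel has integral one, and its moments of positive order vanish.
So the first bound in (i) follows from Taylor's formula. For $q=\lceil\beta\rceil$
write $F^{(q)}_\ell(t)=\ell^{-q}\int F(t-\ell u)k^{(q)}(u)\,du$ and subtract from $F$ its
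Taylor polynomial of degree $q-1$ at $t$. For larger $q$ apply Bernstein's bound.

If $\lambda\ge2\ell$, then $F_\lambda$ is the convolution of $F_\ell$ with
$k(\cdot/\lambda)/\lambda$, so that $\|F_\lambda''\|\le C\|F_\ell''\|$. Moreover,
\[
\lambda^2F_\lambda''(\lambda x)=Ek'(x-\e/\lambda)\ge k'(x)-\|k''\|M^{1/2}/\lambda .
\]
Choosing $x$ with $k'(x)>0$ and $\lambda=\max(2\ell,C)$ gives (ii).

The Fourier transform of the Schwartz function $\psi$ is supported in
$\{1/2\le|\omega|\le2\}$. Let $\phi$ be a Schwartz function whose transform equals
$1/(\im\omega)$ on this set. The convolution of $W_\ell$ with $\phi(\cdot/\ell)$ is a
primitive of $W_\ell$ and is bounded by $C\ell\|W_\ell\|$. This proves (iii).
Part (iv) follows from Fourier inversion and two integrations by parts.
\end{proof}

In the next lemma we write $\gamma_{t,v}=\ind{\e\le t+v(Z)}-\ind{\e\le t}$.

\begin{lemma}\label{emp}
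Let $\|f\|\le M$.
\begin{enumerate}
\item[(i)] If $s'>d$ and $x_n\to0$, then
$\sup_{\|v\|_{s'}\le x_n}\big(|\G v|+\supt|\G\gamma_{t,v}|\big)=o_p(1)$.
\item[(ii)] For bounded measurable functions $v$ and $w$ on $[0,1]^d$,
\[
E\supt|\G(w\gamma_{t,v})|\le C\log n\,\Big(\big(E[w^2(Z)|v(Z)|]\big)^{1/2}+n^{-1/2}\|w\|\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|v-v_0\|\le x^2$, and let $t$ lie in an interval $[t_1,t_2]$, possibly infinite,
which has probability at most $x^2$ under the law of $\e-v_0(Z)$.
Then $\ind{\e\le t+v(Z)}$ lies between $\ind{\e-v_0(Z)\le t_1-x^2}$ and
$\ind{\e-v_0(Z)\le t_2+x^2}$. This bracket has size at most $Cx$.
Hence both classes in (i) satisfy $\log N(x)\le Cx^{-2d/s'}$.
Their members have second moments $O(x_n)$, and (i) follows from \eqref{maxi} with
$\delta^2=C\max(x_n,1/\log n)$.

For (ii) we may assume that $0\le w\le1$. The functions $w\gamma_{t,v}$ are differences of
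members of two families that are monotone in $t$. Thus $N(x)\le Cx^{-4}$ for $x\le1$.
Now apply \eqref{maxi} with $\delta^2=ME[w^2(Z)|v(Z)|]+1/n$, for which
$\mathcal J\le C\delta(\log n)^{1/2}$.
\end{proof}

For constant functions $v$, part (i) gives
\begin{equation}\label{equi}
\supt\sup_{|u|\le x_n}|(\F-F)(t+u)-(\F-F)(t)|=o_p(n^{-1/2}).
\end{equation}

The last lemma of this section is needed for the lower bound. Its proof is the usual
induction for polymer models; compare Dobrushin (1996).

\begin{lemma}\label{zero}
Let $X_v$ be complex random variables indexed by the vertices of a finite graph with
degrees at most $D\ge1$. Suppose that the families indexed by two disjoint sets of vertices
are independent whenever no edge joins these sets.
If $|X_v-1|\le\epsilon=(3D^22^{D+1})^{-1}$ for all $v$, then $E\prod_vX_v\ne0$.
\end{lemma}

\begin{proof}
Put $G(S)=E\prod_{v\in S}X_v$, so that $G(\emptyset)=1$. It suffices to show that
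$|G(S\setminus\{v\})|\le2|G(S)|$ for $v\in S$. We use induction on $|S|$.
Expand $\prod_{u\in S}(1+(X_u-1))$ as a sum over subsets of $S$, and sort the subsets
containing $v$ by the connected component $T$ of $v$. This gives
\[
G(S)-G(S\setminus\{v\})=\sum_TE\Big[\prod_{u\in T}(X_u-1)\Big]G(S\setminus\bar T),
\]
where $\bar T$ consists of $T$ and its neighbors. By the induction hypothesis,
$|G(S\setminus\bar T)|\le2^{(D+1)|T|}|G(S\setminus\{v\})|$.
A connected set of size $j$ containing $v$ is the trace of a walk of $2j-2$ steps from $v$,
so there are at most $D^{2j}$ such sets. The sum is therefore bounded in modulus by
$|G(S\setminus\{v\})|\sum_{j\ge1}3^{-j}=|G(S\setminus\{v\})|/2$.
\end{proof}

\section{Properties of local averages and local fits}

We first take $s>d$ and work on $\cP(s,0,M)$. Put $\tau=R^5n^{-1/2}$ and
\[
\bar A^\chi_{\ell B}(\rho,t)=E\Big[\chi\Big(\frac{t-Y+\rho(Z)}\ell\Big)\,\Big|\,Z\in B\Big].
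\]

\begin{lemma}\label{dev}
With probability tending to one,
$|A^\chi_{\ell B}(\rho,t)-\bar A^\chi_{\ell B}(\rho,t)|\le\tau\ell^\kappa$ for all
$\ell\in\Lambda$, $B\in\cB(h_\ell)$, $\chi\in\{k,\psi\}$, $\rho\in\cH$ and $t\in\R$.
\end{lemma}

\begin{proof}
Fix $\ell$ and $\chi$, and write $h=h_\ell$. Consider the functions
$\gamma=\ind{Z\in B}\chi((t-Y+\rho(Z))/\ell)$, indexed by $B$, $\rho$ and $t$.
As $f$ and $g$ are bounded, $P\gamma^2<\delta^2=C\ell h^d$. Note that $\delta\ge1/n$.

Let $0<x\le1$. On $B$, each $\rho\in\cH$ is the sum of a Taylor polynomial with coefficients
bounded by $R$ and a remainder. After rescaling $B$ to the unit cube, the remainder has
H\"older norm at most $CRh^s\le C\ell$. So the restrictions to $B$ have an
$x\ell$-net whose size has logarithm at most $C(\log(n/x)+x^{-d/s})$.
Cover $\{|t|\le n^2/x\}$ by a grid of mesh $x\ell$. If $\rho_0$ and $t_0$ are the points
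of the net and the grid nearest to $\rho$ and $t$, then $\gamma$ differs from the function
with indices $B,\rho_0,t_0$ by at most
\[
2x\,\ind{Z\in B}\sup_{|u|\le2}\Big|\chi'\Big(\frac{t_0-Y+\rho_0(Z)}\ell+u\Big)\Big| .
\]
This has $L_2$ norm at most $Cx\delta$. For $|t|>n^2/x$ we have
$|\gamma|\le C\ell x/n^2+C\ind{|\e|>n^2/(4x)}$. By Chebyshev's inequality this envelope has
$L_2$ norm at most $x\delta$. There are fewer than $n$ cubes, so
$\log N(Cx\delta)\le C(\log(n/x)+x^{-d/s})$. Hence $\mathcal J\le C\delta R^{1/2}$,
and \eqref{maxi} yields
\[
E\sup_\gamma|(P_n-P)\gamma|\le C\big(\delta(R/n)^{1/2}+R/n\big).
\]

We have $nh^d\ge n^{1/2}$. By Bernstein's exponential inequality, outside an event of
probability $1/n$ all cubes satisfy
$|(P_n-P)(Z\in B)|\le C(h^dR/n)^{1/2}\le P(Z\in B)/2$. Furthermore,
\[
A-\bar A=\frac{(P_n-P)\gamma-\bar A\,(P_n-P)(Z\in B)}{P_n(Z\in B)},
\qquad|\bar A|\le C\min(1,\ell)\le C\ell^{1/2}.
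\]
So, outside that event, $\sup|A-\bar A|$ is bounded by a random variable with expectation
at most
\[
C\Big(\frac{\ell R}{nh^d}\Big)^{1/2}+\frac{CR}{nh^d}\le CR^3n^{-1/2}\ell^\kappa .
\]
Here we used $h^{-d}\le CR^2\ell^{2\kappa-1}$ and $\ell^{\kappa-1}\le n^{1/2}$.
Markov's inequality and summation over the $O(R)$ pairs $(\ell,\chi)$ finish the proof.
\end{proof}

Now let $d/4<s\le d$.

\begin{lemma}\label{fit}
Let $\hr$ be a fit from $\nu\ge C$ independent observations drawn from the conditional law
given $Z\in B$, where $B$ is a cube of side $h$. Write $\|\cdot\|_B$ for the supremum
norm on $B$. Then
\[
\|E\hr-r\|_B\le C(h^s+e^{-c\nu}),\qquad E\|\hr-r\|_B^2\le C(h^{2s}+1/\nu).
\]
\end{lemma}

\begin{proof}
Let $Q=\nu^{-1}\sum x(Z_i)x(Z_i)^\top$. The rescaled covariates have a density of at least
$M^{-2}$ on the unit cube, so the eigenvalues of $EQ$ are at least $2c$.
By Hoeffding's inequality, those of $Q$ are at least $c$ outside an event of probability
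at most $Ce^{-c\nu}$ that is determined by the covariates.
Outside this event the fit reproduces the Taylor polynomial of $r$, and therefore
\[
\hr(z)-r(z)=x(z)^\top Q^{-1}\nu^{-1}\sum x(Z_i)\e_i+O(h^s),\qquad z\in B.
\]
Given the covariates, the first term has mean zero, and its supremum has second moment
at most $C/\nu$. On the exceptional event, $\|\hr-r\|_B\le M+C\sum|Y_i|$.
This has conditional second moment at most $C\nu^2$.
\end{proof}

We return to the values of $a$, $h$ and $\nu$ chosen in Section 2, and put $\delta=aJ^{7/8}$.
Then
\begin{equation}\label{rates}
a^\beta=o(n^{-1/2}),\quad h^{d/2}\le a^{\beta-1},\quad nh^d\ge ca^{-2}J^{-1/2},\quad
e^{C\delta/a}=n^{o(1)} .
\end{equation}
In particular $J\nu=o(nh^d)$, and also $J^2=o(nh_*^d)$. By Bernstein's inequality, all cubes
contain enough observations with probability tending to one.
We may therefore prolong $I'$ to an infinite sample and take the groups from there.
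Within each of the two partitions, the fits from different groups and cubes are then
independent, and those on the same cube are identically distributed.

Put $\Delta_j=\hr_j-r$ and $b(z)=E\Delta_1(z)$. By Lemma \ref{fit},
\begin{equation}\label{bias}
\|b\|\le Ca,\qquad E\|\Delta_j\|_B^2\le C\delta^2,\qquad j\ge1,\ B\in\cB(h).
\end{equation}

\begin{lemma}\label{mom}
For $B\in\cB(h)$ and integers $j\ge0$ and $0\le m\le J$ with $j+m\le J+1$,
\[
E\|\Delta_0^j\Pi_m\|_B^2\le(C\delta)^{2(j+m)} .
\]
\end{lemma}

\begin{proof}
If $\|\Delta_0\|_B>x$, then at least $J+2$ of the $2J+3$ fits entering the median have
an error exceeding $x$ somewhere on $B$. By \eqref{bias} this has probability at most
$2^{2J+3}(C\delta^2/x^2)^{J+2}$. Integration over $x$ gives
$E\|\Delta_0\|_B^{2J+2}\le(C\delta)^{2J+2}$.
Given $\Delta_0$, the factors $\Delta_i-\Delta_0$ of $\Pi_m$ are independent. So the
conditional expectation of $\|\Delta_0^j\Pi_m\|_B^2$ is at most
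$(C\delta+\|\Delta_0\|_B)^{2(j+m)}$, and the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{pA}}

Put $\Delta=\hat\rho-r$ and $L=\max\Delta-\min\Delta$. We have $r\in\cH$, and hence
$\|\Delta\|_s\le2R$ and $L\le4R$. We show first that on the event of Lemma \ref{dev},
\begin{equation}\label{key}
L\le n^{-1/5},\qquad
\supt\Big|\int F(t+\Delta(z))g(z)\,dz-F\Big(t+\int\Delta g\Big)\Big|=o(n^{-1/2}),
\end{equation}
with a nonrandom bound on the right. This is clear if $L<4C_1n^{-1/2}/R$, since $F$ is
Lipschitz. Otherwise let $\ell_0$ be the largest power of $2$ with $2C_1\ell_0<L$.
Then $L\le4C_1\ell_0$ and $\ell_0\in\Lambda$.

With $U_\ell=\ell F_\ell'$, the quantities $\bar A^\psi_{\ell B}(\rho,t)$ and
$\bar A^k_{\ell B}(\rho,t)$ are the conditional means, given $Z\in B$, of
$W_\ell(t+\rho(Z)-r(Z))$ and $U_\ell(t+\rho(Z)-r(Z))$. For $\rho=r$ they do not depend on $B$.
Also, $\sup_t|\bar A^\psi_{\ell B}(\rho,t)|\le\|W_\ell\|$, with equality for $\rho=r$.
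Lemma \ref{dev} thus gives $D(r)\le2\tau$, and so $D(\hat\rho)\le3\tau$.
Applying the lemma once more, we get for all $\ell$, $\chi$, $B$ and $B'$,
\begin{align}
\supt\big|\bar A^\chi_{\ell B}(\hat\rho,t)-\bar A^\chi_{\ell B'}(\hat\rho,t)\big|
&\le5\tau\ell^\kappa,\label{hom}\\
\supt|\bar A^\psi_{\ell B}(\hat\rho,t)|&\ge\|W_\ell\|-5\tau\ell^\kappa.\label{sharp}
\end{align}
Let $\Gamma=\max_j\|\partial_j\Delta\|$. This is well defined because $s>1$.

\paragraph{Small scales.}
We claim that
\begin{equation}\label{high}
\|W_\ell\|\le55M^2\tau\ell^\kappa,\qquad\ell\in\Lambda,\ \ell\le\ell_0 .
\end{equation}
Suppose this fails for some $\ell$, and write $h=h_\ell$. By \eqref{sharp} and \eqref{hom}
there are a point $t_0$ and a sign $\varsigma$ such that
$\varsigma\bar A^\psi_{\ell B}(\hat\rho,t_0)\ge\|W_\ell\|-11\tau\ell^\kappa$ for all $B$.
The nonnegative function
\[
u(z)=1-\varsigma W_\ell(t_0+\Delta(z))/\|W_\ell\|
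\]
then has Lebesgue average less than $1/5$ on every cube of $\cB(h)$.

Assume first that $d\Gamma h\le\ell/8$. Since $\|W_\ell'\|\le2\|W_\ell\|/\ell$, the oscillation
of $u$ on each cube is at most $1/4$. Hence $u<1/2$ everywhere. The range of $\Delta$ is an
interval of length $L$, so $\varsigma W_\ell>\|W_\ell\|/2$ on an interval of this length.
Lemma \ref{kern}(iii) gives $L\le2C_1\ell$, contrary to $\ell\le\ell_0$.

Assume now that $d\Gamma h>\ell/8$, and let $\Gamma=|\partial_1\Delta(z_0)|$, say.
Choose a closed cube $B_0\ni z_0$ of side $H=\lceil32dC_1\rceil h$ that is a union of cubes
of $\cB(h)$. This is possible because $h\le R^{-1/s}\to0$. We have
$\|\partial_1\Delta\|_{s-1}\le2R$. Using this directly if $s\le2$, and through \eqref{interp}
if $s>2$, we see that the oscillation of $\partial_1\Delta$ on $B_0$ is at most
\[
C\Gamma\big(RH^{s-1}/\Gamma\big)^{\min(1,1/(s-1))}.
\]
This is $o(\Gamma)$, since $RH^{s-1}/\Gamma\le CRh^s/\ell\le C/R$.
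So $\Gamma/2\le|\partial_1\Delta|\le\Gamma$ on $B_0$. On each segment that crosses $B_0$ in the
first coordinate direction, $\Delta$ is monotone and has a range of length at least $\Gamma H/2$.
A change of variables and Lemma \ref{kern}(iii) give
\[
\int u\,dz_1\ge\frac1\Gamma\int u\,|\partial_1\Delta|\,dz_1
\ge\frac H2-\frac{C_1\ell}\Gamma\ge\frac H2-8dC_1h\ge\frac H4 .
\]
Thus the average of $u$ over $B_0$ is at least $1/4$. This is again a contradiction,
and \eqref{high} is proved.

\paragraph{The scale $\ell_0$.}
Write $U=U_{\ell_0}$ and $h=h_{\ell_0}$. By \eqref{interp}, applied to $\Delta-\Delta(0)$,
we have $\Gamma\le CL^{1-1/s}R^{1/s}$. The oscillation of $\Delta$ on a cube of $\cB(h)$ is
therefore at most $CL(Rh^s/L)^{1/s}\le C\ell_0R^{-1/s}\le\ell_0/64$.
Choose $t_0$ with $|U'(t_0)|\ge\frac34\|U'\|$. As $\|U''\|\le2\|U'\|/\ell_0$, we get
\[
|U(t_0+\ell_0/8)-U(t_0)|\ge\ell_0\|U'\|/16 .
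\]
There are points $z$ and $z'$ with $\Delta(z')-\Delta(z)=\ell_0/8$. Let $B$ and $B'$ be the cubes
containing them, and let $t=t_0-\Delta(z)$. Then $\bar A^k_{\ell_0B}(\hat\rho,t)$ and
$\bar A^k_{\ell_0B'}(\hat\rho,t)$ are within $\ell_0\|U'\|/64$ of $U(t_0)$ and
$U(t_0+\ell_0/8)$, respectively. From \eqref{hom} we conclude that
\begin{equation}\label{low}
\ell_0^2\|F_{\ell_0}''\|=\ell_0\|U'\|\le160\,\tau\ell_0^\kappa .
\end{equation}

By \eqref{low} and Lemma \ref{kern}(ii), $\ell_0^2/(1+\ell_0)^2\le C\tau R$.
This gives $L\le n^{-1/5}$, and consequently $\tau\ell_0^\kappa=o(n^{-1/2})$.
Let $\ell_1$ be the smallest element of $\Lambda$. By Lemma \ref{kern}(i) and \eqref{high},
\[
\|F-F_{\ell_0}\|\le\|F-F_{\ell_1}\|+\sum_{\ell\in\Lambda,\ \ell<\ell_0}\|W_\ell\|
\le Cn^{-1/2}/R+C\tau\ell_0^\kappa=o(n^{-1/2}).
\]
So we may replace $F$ by $F_{\ell_0}$ in \eqref{key}. By Taylor's formula the supremum is then
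at most $L^2\|F_{\ell_0}''\|\le C\tau\ell_0^\kappa$. This proves \eqref{key}.

\paragraph{Conclusion.}
Fix $s'\in(d,s)$ and put $\bar\Delta=\Delta-\int\Delta g$. By \eqref{key} and \eqref{interp},
$\|\bar\Delta\|_{s'}=o_p(1)$. Lemma \ref{emp}(i) gives $P_n\bar\Delta=o_p(n^{-1/2})$. The function
$v=\hr-r=\bar\Delta+\bar\e-P_n\bar\Delta$ thus satisfies $\|v\|_{s'}=o_p(1)$ and
$\int vg=\bar\e+o_p(n^{-1/2})$. It differs from $\Delta$ by a constant.
Lemma \ref{emp}(i) and \eqref{key} now show that, uniformly in $t$,
\[
\hF(t)-\F(t)=\int F(t+v(z))g(z)\,dz-F(t)+o_p(n^{-1/2})
=F(t+\bar\e)-F(t)+o_p(n^{-1/2}).
\]
This completes the proof. \qed

\section{Proof of Proposition \ref{pB}}

Let $\F_I$ and $\bar\e_I$ be the empirical distribution function and the mean of the errors
in $I$. It suffices to show that
\begin{equation}\label{half}
\hF_I=\F_I+f\bar\e_I+o_p(n^{-1/2}).
\end{equation}
All remainder terms in this section are uniform in $t$. Given the fits, $\tilde F(t)$ has mean
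\[
\bar F(t)=\sum_{m=0}^J\frac1{m!}\int F_a^{(m)}(t+\Delta_0(z))\,\Pi_m(z)g(z)\,dz .
\]

\paragraph{The empirical part.}
We have
\[
K^{(m)}\Big(\frac{t-\e+\Delta_0(Z)}a\Big)=\int k^{(m)}(u)\,\ind{\e\le t+\Delta_0(Z)-au}\,du,
\]
and $\int k^{(m)}$ is one for $m=0$ and zero otherwise. Therefore
\[
(\tilde F-\bar F-\F_I+F)(t)=\sum_{m=0}^J\frac1{m!\,a^m}\int k^{(m)}(u)\,
(P_I-P)\big(\Pi_m\gamma_{t,\Delta_0-au}\big)\,du .
\]
Lemma \ref{mom} and the Cauchy--Schwarz inequality give
\[
E\int\Pi_m^2|\Delta_0-au|\,g\le(C\delta)^{2m+1}(1+|u|),\qquad
E\|\Pi_m\|^2\le h^{-d}(C\delta)^{2m}.
\]
We apply Lemma \ref{emp}(ii) conditionally on the fits, and then Lemma \ref{kern}(iv)
and \eqref{rates}. This yields
\begin{equation}\label{step1}
n^{1/2}E\|\tilde F-\bar F-\F_I+F\|\le
Ce^{C\delta/a}\big(\delta^{1/2}+(nh^d)^{-1/2}\big)\log n\to0 .
\end{equation}

\paragraph{The conditional mean.}
Expand $F_a^{(m)}(t+\Delta_0(z))$ about $t$ to degree $J-m$. We get
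\[
\bar F=\sum_{q=0}^JS_qF_a^{(q)}+T,\qquad
S_q=\sum_{m=0}^q\frac1{m!\,(q-m)!}\int\Delta_0^{q-m}\,\Pi_m\,g .
\]
By Lemmas \ref{kern}(i) and \ref{mom}, the remainder satisfies
\[
E\|T\|\le\|F_a^{(J+1)}\|\sum_{m=0}^J\frac{(C\delta)^{J+1}}{m!\,(J+1-m)!}
\le Ca^\beta\frac{(CJ^{7/8})^{J+1}}{(J+1)!}=o(a^\beta).
\]
Given $\Delta_0$, the mean of $\Pi_m(z)$ is $(b(z)-\Delta_0(z))^m$. So $\Delta_0$ drops out of
$ES_q$ by the binomial theorem. Moreover, $S_q$ is a sum of $h^{-d}$ independent integrals
over cubes. With Lemma \ref{mom} we obtain, for $1\le q\le J$,
\begin{equation}\label{Sq}
ES_q=\frac1{q!}\int b^qg,\qquad(\operatorname{Var}S_q)^{1/2}\le h^{d/2}\frac{(C\delta)^q}{q!}.
\end{equation}
In view of \eqref{bias} and \eqref{rates}, $S_1=O_p(a)$ and $S_2=O_p(a^2)$. Since $\beta<3$,
we also get
\[
\sum_{q=3}^JE|S_q|\,\|F_a^{(q)}\|\le Ca^\beta\big(1+h^{d/2}e^{C\delta/a}\big)=O(a^\beta).
\]
Hence $\bar F=F_a+S_1F_a'+S_2F_a''+O_p(a^\beta)$. Put $V=S_2-S_1^2/2=O_p(a^2)$.
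Taylor's formula and the bounds $\|F_a'''\|\le Ca^{\beta-3}$ and $\|F_a-F\|\le Ca^\beta$ give
\begin{equation}\label{step2}
\bar F(t-S_1)=F(t)+VF_a''(t)+O_p(a^\beta).
\end{equation}

\paragraph{The two corrections.}
We have $S_1=\int\Delta_1g$, and so
\[
\hat\mu=\bar\e_I-P_I\Delta_1=\bar\e_I-S_1+O_p(\delta n^{-1/2}).
\]
Use \eqref{step1} at $t+\hat\mu$ and \eqref{step2} at $t+\hat\mu+S_1$.
With \eqref{equi}, the H\"older continuity of $f$ and the bound on $F_a'''$ we arrive at
\begin{equation}\label{step3}
\check F=\F_I+f\bar\e_I+VF_a''+o_p(n^{-1/2}).
\end{equation}
If $\beta\le2$, then $VF_a''=O_p(a^\beta)$ by Lemma \ref{kern}(i), and \eqref{half} follows.

Let now $\beta>2$. Then $\|F_a''\|\le C$ and $n^{-1/2}=o(a^2)$. Write
\[
P_I[(Y-\hr_1(Z))(Y-\hr_2(Z))]=P_I\e^2-P_I[\e(\Delta_1+\Delta_2)]+P_I[\Delta_1\Delta_2].
\]
The middle term is $O_p(\delta n^{-1/2})$. The last term differs from $\int\Delta_1\Delta_2g$ by
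$O_p(\delta^2n^{-1/2})$. This integral has mean $\int b^2g$ and standard deviation
$O(h^{d/2}\delta^2)=o(n^{-1/2})$. By \eqref{Sq}, the whole expression is
$P_I\e^2+2S_2+o_p(n^{-1/2})$.

The same calculation applies to $\hr_1^*$ and $\hr_2^*$, with $h_*$ and $1/J$ in place of
$h$ and $\delta$. The standard deviation of the integral is now
$O(h_*^{d/2}J^{-2})=o(n^{-1/2})$. By Lemma \ref{fit} its mean is $O((J^3/n)^{2s/d})$,
which is $o(n^{-1/2})$ because $s>d/4$. So the starred average is $P_I\e^2+o_p(n^{-1/2})$.
As $\hat\mu^2=S_1^2+o_p(n^{-1/2})$, we obtain
\[
\hat V=V+o_p(n^{-1/2})=O_p(a^2).
\]
Each of the functions $\F_I-F$, $f\bar\e_I$ and $VF_a''$ has increments $o_p(n^{-1/2})$ over
intervals of length $a$. Also, $\nabla F=F_a''+O(a^{\beta-2})$ by Lemma \ref{kern}(i).
Thus \eqref{step3} gives $\nabla\check F=F_a''+o_p(a^{-2}n^{-1/2})$. Consequently
$\hat V\,\nabla\check F=VF_a''+o_p(n^{-1/2})$. Subtracting this from \eqref{step3} gives
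\eqref{half}. \qed

\section{Proof of Proposition \ref{pC}}

Fix a regular point $\theta_0=(r_0,\varphi_0)$ and put $f_0=(1+\varphi_0)p$.
Constants may now depend on $\theta_0$. The functions $f_0^{(j)}/p$ have bounded derivatives
of all orders, and
\begin{equation}\label{logi}
|f_0^{(j)}(y+x)|\le C_jf_0(y),\qquad y\in\R,\ |x|\le1,\ j\ge0.
\end{equation}
We describe an observation by $Z$ and $y=Y-r_0(Z)$. Both constructions below use regression
functions $r_0+\delta\zeta$ with
\[
\zeta(z)=\sum_{j\in\mathbb Z^d}\xi_j\,\omega(z/h-j).
\]
Here $\omega\ge0$ is a smooth function supported in $[-1,1]^d$, and the $\xi_j$ are independent
with values in $[-1,1]$. Then $\|\zeta\|\le C$ and $\|\delta\zeta\|_s\le C\delta h^{-s}$ for $h\le1$.
Since $\alpha\ge1/2$, the condition $s<s_*(\alpha)$ means that $s<d/4$ or $2\alpha s<d$.

\subsection{The case $s\le d/4$}

Let the $\xi_j$ be symmetric random signs, and let $\sum_j\omega^2(\cdot-j)=1$.
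Under $\pi_n^+$ the regression function is $r_0+\delta\zeta$ and the error density is $f_0$.
Under $\pi_n^-$ they are $r_0$ and $f_1=f_0+\delta^2f_0''/2$. These parameters belong to $\Theta$
if $\delta$ and $\delta h^{-s}$ are small, and $F_n^--F_n^+=\delta^2f_0'/2$.

Put $u_\xi(z,y)=f_0(y-\delta\zeta(z))/f_1(y)-1$. We have $E\zeta(z)=0$ and $E\zeta^2(z)=1$.
So \eqref{logi} gives $|u_\xi|\le C\delta$ and $|Eu_\xi|\le C\delta^3$.
Let $\xi'$ be an independent copy of $\xi$, and let $X=\iint u_\xi u_{\xi'}f_1\,dy\,dz$.
Then $EX\le C\delta^6$. The variable $X$ depends on $O(h^{-d})$ signs, and changing one of them
changes it by at most $C\delta^2h^d$. A function of independent variables with bounded
differences $c_j$ satisfies $Ee^{\lambda(X-EX)}\le\exp(\lambda^2\sum c_j^2/8)$; see McDiarmid (1989).
The chi-square distance between the two laws of the sample is therefore
\begin{equation}\label{chi}
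E(1+X)^n-1\le Ee^{nX}-1\le\exp\big(Cn\delta^6+Cn^2\delta^4h^d\big)-1 .
\end{equation}

If $s<d/4$, take $\delta=n^{-1/4+\eta}$ and $h^d=n^{-1-5\eta}$. For small $\eta$, depending only on
$s/d$, both $\delta h^{-s}$ and \eqref{chi} tend to zero. This proves (i) in the present case.

If $s=d/4$, take $\theta_0=(0,0)$, $h^d=x/n$ and $\delta=ch^s$. Here $0<x\le1$, and $c$ is so small
that $\|\delta\zeta\|_s\le1$. By \eqref{chi} the total variation distance is at most $Cx+o(1)$.
Suppose $T_n$ satisfies \eqref{A} uniformly on $\Theta$. Then $n^{1/2}(T_n(1)-F_n^+(1))$ is
asymptotically normal under both laws. The asymptotic variances are equal, positive and free of $x$.
The asymptotic means are $0$ and $c^2x^{1/2}p'(1)/2\ne0$. So the probabilities that this
statistic is positive differ in the limit by at least a constant times $x^{1/2}$.
For small $x$ this exceeds $Cx$. The contradiction proves (ii).

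\subsection{The case $2\alpha s<d$}

Now let the $\xi_j$ have a common infinitely differentiable density supported in $[-1,1]$,
and let $\sum_j\omega(\cdot-j)=1$. Then $|\zeta|\le1$. Put $\beta=1+\alpha$ and
\[
N=n^\eta,\qquad\delta=n^{-1/(2\beta)}N^3,\qquad h=1/\lfloor(N\delta)^{-1/s}\rfloor,\qquad
\gamma=(\delta/N)^\beta/N=n^{-1/2}N^{2\beta-1}.
\]
Since $2+d/s>2\beta$, we can fix $\eta>0$, depending only on $s$, $d$ and $\alpha$, such that
\begin{equation}\label{weak}
nh^d\delta^2\le N^{-5},\qquad\delta\le N^{-6}.
\end{equation}
Let $\chi$ be a smooth even function that is supported in $[-1,1]$ and equals one near zero. Set
\[
Q(y)=\gamma\,\chi(y/\delta)\sin(Ny/\delta),\qquad f_\pm=f_0\pm Q'.
\]
Under $\pi_n^\pm$ the regression function is $r_0+\delta\zeta$ and the error density is $f_\pm$.
As $Q$ is odd and has compact support, $\int Q'(y)\,dy=\int yQ'(y)\,dy=0$. Furthermore,
$\|Q'/p\|_\alpha\le C\gamma(N/\delta)^\beta=C/N$ and $\|\delta\zeta\|_s\le C/N$.
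So the priors are supported in $\Theta$ and shrink to $\theta_0$. We also have
$\|F_n^+-F_n^-\|\ge2\gamma\ge n^{-1/2+\eta}$. It remains to compare the mixtures.

Put $u^\pm_\xi(z,y)=f_\pm(y-\delta\zeta(z))/f_0(y)-1$. The function $Q'$ vanishes outside
$[-\delta,\delta]$, and $|Q'|\le C\gamma N/\delta\le C\delta^{1/2}$ because $\alpha\ge1/2$.
With \eqref{logi} this gives
\begin{equation}\label{ub}
|u^\pm_\xi|\le C\delta^{1/2},\qquad\int u^\pm_\xi f_0\,dy=0,\qquad
\int(u^\pm_\xi)^2f_0\,dy\le C\delta^2 .
\end{equation}
Write $u_i^\pm=u^\pm_\xi(Z_i,y_i)$, and let $E_\xi$ denote expectation over $\xi$ with the
observations held fixed. Consider the polynomials
\[
L_\pm(\lambda)=E_\xi\prod_{i=1}^n(1+\lambda u_i^\pm),\qquad\lambda\in\mathbb C .
\]
The two mixtures have the densities $L_\pm(1)\prod_if_0(y_i)$. It therefore suffices to show that
$L_-(1)/L_+(1)\to1$ in probability under the mixture given by $\pi_n^+$.

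\paragraph{The polynomials have no small zeros.}
Condition on the value $\xi^0$ that generated the data. The observations are then independent
with density $(1+u^+_{\xi^0})f_0$. Fix a sign, a cube $B\in\cB(h)$ and a value of $\xi$.
By \eqref{ub} and \eqref{weak}, the sum $\sum_i\ind{Z_i\in B}u_i^\pm$ has mean and variance
$O(N^{-5})$, and its terms are $O(N^{-3})$. The sum $\sum_i\ind{Z_i\in B}(u_i^\pm)^2$ has mean
$O(N^{-5})$ and variance $O(N^{-11})$, and its terms are $O(N^{-6})$.
By Bernstein's inequality, the two sums are bounded in modulus by $N^{-2}$ and $N^{-3}$,
respectively, outside an event of probability $Ce^{-cN}$.

These sums involve only the $2^d$ variables $\xi_j$ at the vertices of $B$, and they are Lipschitz
in them with constant $Cn$. A union bound over the signs, the cubes and a grid of mesh $n^{-2}$
shows that, with probability tending to one,
\begin{equation}\label{good}
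\Big|\sum_{i:Z_i\in B}u_i^\pm\Big|\le2N^{-2},\qquad\sum_{i:Z_i\in B}(u_i^\pm)^2\le2N^{-3}
\qquad\text{for all $B$ and $\xi$.}
\end{equation}
Fix observations satisfying \eqref{good}, and let $|\lambda|\le N$. Then $|\lambda u_i^\pm|\le1/2$,
and the logarithm of $X_B=\prod_{i:Z_i\in B}(1+\lambda u_i^\pm)$ has modulus at most $4/N$.
Join two cubes by an edge if they share a vertex. Lemma \ref{zero}, with $D=3^d-1$, gives
\begin{equation}\label{nozero}
L_\pm(\lambda)\ne0,\qquad|\lambda|\le N .
\end{equation}

\paragraph{The first coefficients nearly agree.}
Fix an integer $m\ge1/\eta$ and a set $S$ of at most $m$ indices.
Write $u_i^\pm=v_i\pm w_i$, where
\[
v_i=\frac{f_0(y_i-\delta\zeta(Z_i))}{f_0(y_i)}-1,\qquad
w_i=\frac{Q'(y_i-\delta\zeta(Z_i))}{f_0(y_i)}
=\operatorname{Re}\big(G_i(\xi)e^{-\im N\zeta(Z_i)}\big),
\]
with
\[
G_i(\xi)=\frac{\gamma\,e^{\im Ny_i/\delta}}{\delta f_0(y_i)}\,
(N\chi-\im\chi')\big(y_i/\delta-\zeta(Z_i)\big).
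\]
The function $G_i$ vanishes unless $|y_i|\le2\delta$, and $\gamma N/\delta\le1$.
So $G_i$ and, by \eqref{logi}, $v_i$ have derivatives in $\xi$ of each order that are bounded
uniformly in $n$ and in the observations.

In $\prod_{i\in S}u_i^+-\prod_{i\in S}u_i^-$ only terms with an odd number of factors $w_i$ survive.
The difference is thus a sum of a bounded number of terms
\[
G(\xi)\exp\Big(\im N\sum_{i\in T}\varsigma_i\zeta(Z_i)\Big),
\]
where $T\subset S$ has odd size, $\varsigma_i=\pm1$, and $G$ has bounded derivatives of each order.
At most $2^dm$ of the variables $\xi_j$ enter. Let $\partial$ be the sum of the partial derivatives
with respect to these variables. Since the translates of $\omega$ add up to one,
$\partial\zeta(Z_i)=1$ for $i\in S$. Hence $\partial$ multiplies the exponential by
$\im N\sum_{i\in T}\varsigma_i$, which has modulus at least $N$.
The density of the $\xi_j$ is smooth and has compact support, so repeated integration by parts
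shows that the $\xi$-expectation of each term is $O(N^{-j})$ for every $j$.

Summing over $S$, we find that the coefficients of $\lambda,\dots,\lambda^m$ in $L_+$ and $L_-$
differ by $O(n^{-j})$ for every $j$, uniformly in the observations.
The coefficients themselves are bounded by $n^m$.

\paragraph{Conclusion.}
On the event \eqref{good} we can write $L_\pm(\lambda)=\prod_j(1-x_j^\pm\lambda)$ with at most
$n$ factors, where $|x_j^\pm|<1/N$ by \eqref{nozero}. Thus
\[
L_\pm(1)=\exp\Big(-\sum_{q\ge1}\frac{\sigma_q^\pm}q\Big),\qquad
\sigma_q^\pm=\sum_j(x_j^\pm)^q .
\]
The terms with $q>m$ contribute at most $2nN^{-m-1}\le2/N$ to the exponent.
By Newton's identities, $\sigma_1^\pm,\dots,\sigma_m^\pm$ are fixed polynomials in the coefficients
of $\lambda,\dots,\lambda^m$ in $L_\pm$. Hence $\sigma_q^+-\sigma_q^-\to0$ for $q\le m$.
We conclude that $L_-(1)/L_+(1)\to1$ uniformly on the event \eqref{good}.
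This completes the proof of (i). \qed

\end{document}
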